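\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\rl}{\mathrm l}
\newcommand{\rr}{\mathrm r}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
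\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Topology in continuous media: \\ The bulk-edge anomaly as an energy sink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a continuous medium, two self-adjoint boundary conditions for the same gapped bulk can carry different net numbers of edge modes. We determine what this violation of bulk-edge correspondence does at a point where the two conditions meet. For elliptic systems of any order, the mismatch of edge indices equals the difference of the deficiency indices of the junction. A unitary dynamics therefore exists if and only if the edge indices agree. For a larger class, which contains the non-elliptic shallow-water model, the mismatch is the net number of wave channels that any passive junction absorbs completely. This number is unaffected by the design of the junction, by disorder, and by the closing of the gap. We then solve the sharp junction for odd-viscous shallow water. Either it has no self-adjoint realization, and waves can vanish in finite time, or it focuses waves onto a point at an exponential rate. The spectral flow of Tauber and Thiang becomes a number of absorbed channels.
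\end{abstract}

\section{Introduction}

According to bulk-edge correspondence, the net number of modes that travel along the boundary of a gapped two-dimensional medium is fixed by the bulk. On a lattice this is a theorem \cite{Hatsugai,SKR,GP}. In continuous media, where topological waves include the equatorial waves of the ocean \cite{DMV}, it can fail: for shallow water with odd viscosity, the count depends on the boundary condition \cite{TDV,GJT}. Tauber and Thiang \cite{TT} recovered the Chern number of this model as a spectral flow along a loop of momenta and boundary conditions.

The size of the violation is now well understood. It has been charted for the shallow-water and regularized Dirac models \cite{GT,JT}, expressed in $K$-theory by Kellendonk and Stoiber \cite{KS}, and computed for general elliptic systems by Bal \cite{Bal}. These works start from a self-adjoint operator with a single edge index. They leave open the situation in which the violation has the most direct effect. Two boundary conditions with different indices can be imposed on two halves of one coast, and then more modes arrive at the meeting point than can leave it.

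This is a form of the ``thermodynamic paradox'' of one-way waveguides \cite{Ishimaru}. Physicists have argued, from mode counting, explicit solutions and simulations, that such a point acts as an energy sink \cite{FS,GM,Baardink,Silveirinha}. The closest rigorous result we know of is the computation by Cassano and Lotoreichik \cite{CL} of the deficiency indices of one Dirac junction, by separation of variables.

Here we prove a general form of this principle. For elliptic systems we establish the index formula
\[
n_--n_+=\Sf_\rl-\Sf_\rr ,
\]
where $n_\pm$ are the deficiency indices of the sharp junction and $\Sf_\rl,\Sf_\rr$ are the two edge indices. Independence of the boundary condition, which is the part of bulk-edge correspondence that fails in the continuum, is thus equivalent to conservation of energy. Without ellipticity, we show that $\Sf_\rl-\Sf_\rr$ is still the net number of channels swallowed by the junction, however it is smoothed or damped. For shallow water we compute this number at all but finitely many frequencies, and we identify two mechanisms by which the energy disappears.

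Several tools are borrowed. The passage from a trace-class commutator to an integer goes back to Helton and Howe \cite{HH} and to Carey and Pincus \cite{CP}. It was applied to edge transport in \cite{ABJ,BW}. The index attached to a cut is modelled on Roe's \cite{Roe}, and we compare such indices by cutting and pasting, as in \cite{GL}. Lesch \cite{Lesch} expressed the difference of the deficiency indices of Dirac operators on cones as an index. The focusing that we find resembles the black-hole waves at corners of metamaterials \cite{BCC}.

\paragraph{Outline.} Section~\ref{sec:example} shows the effect in an explicit example. Section~\ref{sec:main} contains the setting and the results. Sections~\ref{sec:collar} and~\ref{sec:flow} prove the general theorems, and Section~\ref{sec:sw} treats shallow water.

\section{An edge mode with nowhere to go}\label{sec:example}

Consider the Dirac operator $-\ii\sigma_1\partial_x-\ii\sigma_2\partial_y-m\sigma_3$ on $y\geq0$, with $m>0$. The boundary condition $\psi_1=\psi_2$ carries the right-moving mode $(1,1)\,\ee^{\ii k(x-t)-my}$. The condition $\psi_1=-\psi_2$ carries no mode in the gap. Impose the first for $x<0$ and the second for $x>0$.

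The mass term is bounded, so we may drop it when computing deficiency indices. In polar coordinates, the functions
\[
r^{-1/2}h(-r)\,\big(\ee^{-\ii\theta/2},\,-\ee^{\ii\theta/2}\big)
\]
satisfy both conditions, and the massless operator acts on $h$ as $-\ii\,\dd/\dd s$ on $(-\infty,0)$. The other partial waves give self-adjoint operators \cite{CL}. The deficiency indices are therefore $(0,1)$, and there is no self-adjoint extension. A profile $h$ moves at unit speed towards $s=0$, where it leaves the Hilbert space.

One missing edge mode is thus matched by one unit of deficiency. The edge mode depends on the gap and lives at large distances, while the deficiency is created at a single point and ignores the mass. We shall see that their equality is general.

\section{Junctions and main results}\label{sec:main}

\subsection{Edges and their index}

Let $O$ be a relatively open subset of the closure of a smooth Euclidean domain. A \emph{system} on $O$ is a matrix differential operator $\cH$ with smooth coefficients, together with differential boundary conditions. We write $\cE(O)$ for the functions that are smooth up to the boundary and satisfy these conditions, and $\cD(O)$ for those with compact support in $O$. We always assume that $\cH$ is symmetric on $\cD(O)$. We say that $\cH\psi=\phi$ \emph{weakly} if $\langle\cH\varphi,\psi\rangle=\langle\varphi,\phi\rangle$ for all $\varphi\in\cD(O)$. The evolution is $\ii\partial_t\psi=\cH\psi$, and $\|\psi\|^2$ is the energy. All Hilbert spaces are separable.

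Shallow water has a flat band and is not elliptic, so we use a weaker notion.

\begin{defn}\label{def:regular}
A system is \emph{regular} on an open set $\cR\subset\RR$ of frequencies if the following hold for every relatively open $O'\Subset O$ and every compact $K\subset O'$.
\begin{itemize}
\item[(R1)] There is a differential operator $Z$, with coefficients compactly supported in $O'$, which is the identity near $K$ and locally preserves the boundary conditions. We call it a \emph{cutoff}.
\item[(R2)] If $\psi\in L^2(O')$ and $(\cH+\ii)\psi$ or $(\cH-\ii)\psi$ is weakly equal to a smooth function, then $\psi\in\cE(O')$.
\item[(R3)] Let $\Lambda$ be a self-adjoint operator on a Hilbert space $\cK$, with spectrum in a compact set $I\subset\cR$. Let $Y:\cK\to L^2(O')$ be bounded, with $\cH Y\xi=Y\Lambda\xi$ weakly for all $\xi$. Then $Y\xi\in\cE(O')$ and $\|Y\xi\|_{C^s(K)}\leq C\|Y\|\,\|\xi\|$ for all $s$, with $C=C(O',K,I,s)$.
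\end{itemize}
\end{defn}

Condition (R3) says that wave packets with frequencies in $\cR$ are smooth.

Now let $\cH$ have constant coefficients on $\RR^2$, and let $\Sigma$ be its spectrum on $L^2(\RR^2)$, the bulk spectrum. An \emph{edge} is a translation-invariant boundary condition on $y\geq0$ with three properties: the system is regular on some $\cR$; it is essentially self-adjoint on $\cD$; and the Fourier fibres $H^\sharp(k)$ of its closure $H^\sharp$ are norm-resolvent continuous in $k$, with essential spectrum in $\Sigma$.

Let $\mu\in\cR\setminus\Sigma$. Eigenvalues of $H^\sharp(k)$ near $\mu$ occur only for bounded $k$. Indeed, applying (R3) to a mode $\ee^{\ii kx}\psi(y)$ on unit squares along the $y$-axis, and summing, gives $|k|\,\|\psi\|\leq C\|\psi\|$. The \emph{edge index} $\Sf(\mu)$ is the spectral flow of $k\mapsto H^\sharp(k)$ across $\mu$, that is, the number of right-moving minus left-moving modes. This is the index used in \cite{KS,Bal}.

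An edge is \emph{elliptic} if $\cH$ is elliptic of some order $m$, and the boundary conditions are normal, equal to their formal adjoint, and satisfy the Shapiro--Lopatinskii condition. By standard elliptic theory \cite{Hormander,Grubb}, such conditions always define an edge, with $\cR=\RR$. Here (R3) follows from $\cH^jY=Y\Lambda^j$. For (R1), normality allows one to correct a scalar cutoff by terms $y^jZ_j$, which restore the conditions of order $j=1,\dots,m-1$ in turn.

\subsection{Bulk-edge correspondence as a conservation law}

Take two edges for the same $\cH$. Impose the first, labelled $\rl$, on $x<0$, and the second, labelled $\rr$, on $x>0$. Put $\cR=\cR_\rl\cap\cR_\rr$. For $R\geq0$ let
\[
\Omega_R=\{\bx=(x,y):\ y\geq0,\ |\bx|>R\},\qquad A_R=\text{closure of $\cH$ on }\cD(\Omega_R).
\]
This system is regular on $\cR$: conditions (R2) and (R3) are local, and cutoffs are patched with an angular partition of unity. We call $A_0$ the \emph{sharp junction}, and write $n_\pm=\dim\ker(A_0^*\mp\ii)$.

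\begin{defn}
A \emph{junction} is a self-adjoint extension $H$ of some $A_R$, in any Hilbert space containing $L^2(\Omega_R)$. It is \emph{tame} at $\mu\in\RR$ if, for some $R'>R$, there is no orthonormal sequence $\Phi_n\in\Dom H$ that vanishes on $\Omega_{R'}$ and satisfies $(H-\mu)\Phi_n\to0$.
\end{defn}

Nothing is assumed in $|\bx|\leq R$. This region may contain a rough coast, an interpolation between the two conditions, or a reservoir. Since the Hilbert space may be enlarged, junctions always exist. A tame junction is one that produces no essential spectrum of its own at $\mu$.

\begin{thm}[Index formula]\label{thm:index}
Let the two edges be elliptic and let $\mu\in\RR\setminus\Sigma$. Then $n_\pm$ are finite and
\[
n_--n_+=\Sf_\rl(\mu)-\Sf_\rr(\mu).
\]
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $\Sf_\rl(\mu)=\Sf_\rr(\mu)$;
\item[(b)] $A_0$ has a self-adjoint extension in $L^2(\Omega_0)$;
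\item[(c)] some junction is tame at some frequency.
\end{itemize}
\end{thm}

In particular, if one elliptic edge obeys bulk-edge correspondence, another one obeys it exactly when the two can be joined without loss or gain of energy.

\subsection{Topological absorption}

Let $H$ be a junction. Let $\Psi$ be an absolutely continuous vector in $\Ran1_\cR(H)$, and put $\Psi(t)=\ee^{-\ii tH}\Psi$. We call $\Psi$ \emph{absorbed} if, for every $R'>R$,
\[
\lim_{t\to-\infty}\|1_{\Omega_{R'}}\Psi(t)\|=\|\Psi\|,\qquad \lim_{t\to+\infty}\|1_{\Omega_{R'}}\Psi(t)\|=0 .
\]
We call it \emph{emitted} if the two limits are exchanged. The absorbed and the emitted vectors form reducing subspaces of $H$. Their spectral multiplicities $m_{\rm abs}(\omega)$ and $m_{\rm em}(\omega)$ are the numbers of completely absorbed and completely emitted channels.

\begin{thm}[Absorption]\label{thm:sink}
For any two edges there is a locally constant function $q:\cR\to\ZZ$ such that, for every junction and almost every $\omega\in\cR$, both multiplicities are finite and
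\begin{equation}\label{eq:count}
m_{\rm abs}(\omega)-m_{\rm em}(\omega)=q(\omega).
\end{equation}
For $\mu\in\cR\setminus\Sigma$ one has $q(\mu)=\Sf_\rl(\mu)-\Sf_\rr(\mu)$. No junction is tame at a frequency where $q\neq0$.
\end{thm}

For elliptic edges, $q$ is constant on $\RR$. A mismatch in one gap then forces absorption throughout the bulk bands as well. The theorem also covers dissipative junctions, where the absorption is complete however weak the damping is.

\begin{cor}\label{cor:damping}
Let $\ee^{-\ii tL}$, $t\geq0$, be a contraction semigroup on a Hilbert space containing $L^2(\Omega_R)$, with $L\supset A_R$. Its self-adjoint dilation is a junction. Each absorbed vector $\Psi$ of the dilation projects to a trajectory $\psi(t)$, $t\in\RR$, of the semigroup, which arrives from infinity with energy $\|\Psi\|^2$ and eventually leaves every $\Omega_{R'}$. If $(1-1_{\Omega_{R'}})(L-\ii)^{-1}$ is compact for some $R'>R$, then $\|\psi(t)\|\to0$ as $t\to+\infty$.
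\end{cor}

The medium outside the junction can be changed just as freely.

\begin{thm}[Stability]\label{thm:stable}
Keep the equations and boundary conditions only on an arbitrarily thin half-annulus $W$ centred at the origin. Extend them to any self-adjoint operator for which the two sides of $W$ communicate only through $W$, in the sense of Definition~\ref{def:completion}. Then \eqref{eq:count} holds, with the same $q$, for the channels that cross $W$ completely.
\end{thm}

This allows curved coasts, closed basins and arbitrary disorder away from $W$. No gap is required.

\subsection{The shallow-water junction}

For $\psi=(\eta,\bu)$, with height $\eta$ and velocity $\bu=(u,v)$, the model of \cite{GJT,TT} is
\begin{equation}\label{eq:sw}
\cH\psi=\big(-\ii\dv\bu,\ -\ii\nabla\eta+(f+\nu\Delta)S\bu\big),\qquad S=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix}.
\end{equation}
We allow any $\nu>0$ and $f\in\RR$. The boundary conditions are labelled by $a\in\RR\cup\{\infty\}$. For $a\neq0$ they read
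\begin{equation}\label{eq:bc}
v=0,\qquad b\,\partial_xu+\partial_yv=0,\qquad b=1/a\in\RR,
\end{equation}
and $a=0$ stands for the no-slip condition $u=v=0$. Put $s_0=0$ and, for $a\neq0$,
\[
s_a(\omega)=\frac12\sgn\Big(b-\frac1{1-2\nu\omega}\Big)+\frac12\sgn\Big(b-\frac1{1+2\nu\omega}\Big).
\]

\begin{thm}\label{thm:sw}
Each $a$ defines an edge, with $\cR_a=\RR\setminus\{0,\pm(1-a)/2\nu\}$. For two values $a_\rl\neq a_\rr$ the following hold.
\begin{itemize}
\item[(i)] $q(\omega)=s_{a_\rl}(\omega)-s_{a_\rr}(\omega)$ for all $\omega\in\cR\setminus\{\pm1/2\nu\}$.
\item[(ii)] Suppose $a_\rl,a_\rr\neq0$. Then $(n_+,n_-)=(0,1)$ if $b_\rl>b_\rr$, and $(1,0)$ if $b_\rl<b_\rr$. In the first case, each $\psi_0\in L^2$ has a unique weak solution for $t\geq0$. For every $T>0$, there is an infinite-dimensional space of data whose solutions vanish identically for $t\geq T$.
\item[(iii)] Suppose $a_\rl=0$ or $a_\rr=0$. Then $A_0$ is self-adjoint, so the energy density of an absorbed vector $\Psi$ converges to $\|\Psi\|^2\delta_0$ as $t\to+\infty$. If the spectral density of $\Psi$ is bounded and compactly supported in $\cR$, then
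\begin{equation}\label{eq:sojourn}
\int_\RR\|1_{\epsilon<|\bx|<1}\Psi(t)\|^2\,\dd t\leq C\log(1/\epsilon),\qquad 0<\epsilon<1 .
\end{equation}
\end{itemize}
\end{thm}

In (ii), a weak solution is a weakly continuous $\psi:[0,\infty)\to L^2$ with $\ii\partial_t\langle\varphi,\psi\rangle=\langle\cH\varphi,\psi\rangle$ for all $\varphi\in\cD(\Omega_0)$. Proposition~\ref{prop:limit} shows that every consistent passive regularization converges weakly to this lossy evolution. In (iii), the choice $\epsilon=\ee^{-\gamma T}$ shows that the energy outside the radius $\ee^{-\gamma T}$, averaged over $0\leq t\leq T$, is at most $C\gamma+o(1)$. In this sense the focusing is exponentially fast.

\begin{exmp}
Take $0<4f\nu<1$, so that $(0,f)$ is a gap and the upper band has Chern number $C_+=2$. Where a no-slip wall, $a_\rl=0$, meets a stress-free wall, $a_\rr=-1$, one has $q=1$ for $0<|\omega|<1/2\nu$ and for $|\omega|>1/\nu$. Some waves are then focused entirely onto the contact point.

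For $a_\rl=\epsilon$ and $a_\rr=-\epsilon$, with $0<\epsilon\leq1/2$, one has $q=2=C_+$ throughout the gap. In the $(k,a)$-plane, the lines $a=\pm\epsilon$ are the long sides of a rectangle around the singular point $(0,0)$ of \cite{TT}, and the short sides carry no spectral flow. The edge index of \cite{TT} is therefore the net number of channels absorbed by this static junction.
\end{exmp}

\section{Quantized flux through a collar}\label{sec:collar}

A \emph{collar} is a system on a set $W$, regular on $\cR$, together with a continuous proper map $\rho:W\to(0,1)$. The main example is a half-annulus, with $\rho$ an increasing affine function of $|\bx|$. A \emph{band} is a set $\{c_1<\rho<c_2\}$. We consider Hilbert spaces $\fh_\rin\oplus L^2(W)\oplus\fh_\rout$. Let $P_c$ be the projection onto $\fh_\rin\oplus L^2(\{\rho<c\})$, and let $P=P_{1/2}$.

Condition (R1) has two consequences. First, if $\phi,\psi\in\cE$ and their supports have compact intersection $K$, then
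\begin{equation}\label{eq:green}
\langle\cH\phi,\psi\rangle=\langle\phi,\cH\psi\rangle ,
\end{equation}
because neither side changes when a cutoff for $K$ is applied to $\phi$ and $\psi$. Second, a vector $\Psi$ with $\Psi|_W\in\cE(W)$ can be \emph{split} in any band around $\rho=c$. Take a cutoff $Z$ supported in that band and equal to the identity on a smaller one, and put
\[
\Psi^\rout=(1-P_c)(1-Z)\Psi,\qquad\Psi^\rin=\Psi-\Psi^\rout .
\]

\begin{defn}\label{def:completion}
A \emph{completion} of the collar is a closed, densely defined, symmetric extension $A$ of $\cH|_{\cD(W)}$ with the following property. If $\Psi\in\Dom A^*$ vanishes on a band around $\rho=c$, then $(1-P_c)\Psi\in\Dom A$ and $A(1-P_c)\Psi=(1-P_c)A^*\Psi$.
\end{defn}

Thus the two sides interact only through $W$, and self-adjointness can fail only on the inner side. Any self-adjoint extension $H$ of a completion $A$ in a larger space is again a completion, if the added space is counted as inner. Indeed, the projection $\Pi$ onto the original space maps $\Dom H$ into $\Dom A^*$, with $A^*\Pi=\Pi H$.

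\subsection{Counting channels}

\begin{lem}\label{lem:intertwine}
Let $H_1,H_2$ be self-adjoint, let $I$ be a compact interval, and put $E_j=1_I(H_j)$. Let $J$ be a bounded operator between the two spaces. Suppose there is $J':\Ran E_1\to\Dom H_2$ such that $J'-J$ and $H_2J'-J'H_1$ are trace class on $\Ran E_1$. Suppose the same holds for $J^*$, with $1$ and $2$ exchanged. Then $g(H_2)J-Jg(H_1)$ is trace class for every smooth $g$ supported in $I$.
\end{lem}

\begin{proof}
Call this operator $X$. By Duhamel's formula, $\ee^{\ii tH_2}J'-J'\ee^{\ii tH_1}$ has trace norm $O(|t|)$ on $\Ran E_1$. Integration against $\hat g(t)$ shows that $XE_1$ is trace class. The hypothesis on $J^*$ gives the same for $E_2X$. Finally, $(1-E_2)X(1-E_1)=0$.
\end{proof}

Let $H$ be a self-adjoint completion, $I\subset\cR$ a compact interval, and $E=1_I(H)$. By (R3) with $\cK=\Ran E$, restriction to $W$ maps $\Ran E$ continuously into $\cE(W)$. Hence $1_K\partial^\alpha E$ is trace class for every compact $K\subset W$ and every $\alpha$. Let $Z$ be a cutoff for $\rho=1/2$ and put $J'=P(1-Z)$. Then $J'$ maps $\Ran E$ into $\Dom H$, and $HJ'-J'H=P[Z,\cH]$ there. By Lemma~\ref{lem:intertwine}, $[g(H),P]$ is trace class for all $g\in C_c^\infty(\cR)$.

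Choose a smooth real function $F$ that rises from $0$ to $1$ inside $I$, and put
\[
U=\ee^{-2\pi\ii F(H)},\qquad q=\Tr(U^*PU-P)=-\Ind_PU .
\]
Here $\Ind_PU$ is the Fredholm index of $PUP$ on $\Ran P$. The two expressions agree because both equal $\|PU(1-P)\|_{\rm HS}^2-\|(1-P)UP\|_{\rm HS}^2$.

Define absorbed and emitted vectors as in Section~\ref{sec:main}, with $1-P$ in place of $1_{\Omega_{R'}}$. Moving the cut across a compact part of $W$ changes neither these vectors nor $q$, since $1_KE$ is compact.

\begin{prop}\label{prop:count}
The integer $q$ does not depend on $F$. For almost every $\omega\in I$, the two multiplicities are finite and $m_{\rm abs}(\omega)-m_{\rm em}(\omega)=q$.
\end{prop}

\begin{proof}
We follow the method of \cite{HH,CP}. Put $\Lambda=H|_{\Ran E}$ and $C=\ii[\Lambda,EPE]$. This operator is trace class, since it equals $E\,\ii[h(H),P]E$ for any $h\in C_c^\infty(\cR)$ with $h(\omega)=\omega$ on $I$. Define a signed measure on $I$ by $\lambda(\phi)=\Tr(\phi(\Lambda)C)$. For smooth $g$ supported in $I$, Duhamel's formula and cyclicity of the trace give
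\begin{equation}\label{eq:chain}
\Tr\big(\phi(H)\,\ii[g(H),P]\big)=\lambda(\phi g').
\end{equation}
For $\phi=1$ the left side vanishes, because $[g(H),P]$ is off-diagonal with respect to $P$. So $\lambda$ is a constant multiple of Lebesgue measure in the interior of $I$. The choice $g=\ee^{-2\pi\ii F}-1$, $\phi=\ee^{2\pi\ii F}$ gives $q=2\pi\lambda(F')$. Hence $\dd\lambda=q\,\dd\omega/2\pi$, and $q$ does not depend on $F$.

Let $E_{\rm ac}$ be the absolutely continuous part of $E$. Pearson's theorem \cite[Theorem XI.7]{RS3} applies to $J'$, and $J'-P$ is compact on $\Ran E$. So the strong limits
\[
Q_\pm=\lim_{t\to\pm\infty}\ee^{\ii tH}P\ee^{-\ii tH}E_{\rm ac}
\]
exist. They are orthogonal projections commuting with $H$. They therefore have fibres $Q_\pm(\omega)$ in the spectral representation of $\Ran E_{\rm ac}$.

Write $C=\sum c_n|e_n\rangle\langle e_n|$, with $e_n$ orthonormal and $\sum|c_n|<\infty$. Let $e_n(\omega)$ be the fibres of $E_{\rm ac}e_n$. If $\Psi\in\Ran E_{\rm ac}$ has bounded fibres, Plancherel's theorem gives
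\begin{equation}\label{eq:plancherel}
\int_\RR\langle\Psi(t),C\Psi(t)\rangle\,\dd t=2\pi\sum_nc_n\int|\langle e_n(\omega),\Psi(\omega)\rangle|^2\,\dd\omega .
\end{equation}
The left side equals $\langle\Psi,(Q_+-Q_-)\Psi\rangle$. Thus, almost everywhere,
\[
Q_+(\omega)-Q_-(\omega)=2\pi\sum_nc_n|e_n(\omega)\rangle\langle e_n(\omega)| .
\]
This operator is trace class. Its trace is $2\pi$ times the density of the absolutely continuous part of $\lambda$, so it equals $q$. For two projections with trace-class difference \cite{ASS},
\[
\Tr(Q-Q')=\dim(\Ran Q\cap\ker Q')-\dim(\ker Q\cap\Ran Q'),
\]
and both dimensions are finite. For $Q=Q_+(\omega)$ and $Q'=Q_-(\omega)$ they are $m_{\rm abs}(\omega)$ and $m_{\rm em}(\omega)$.
\end{proof}

We obtain a locally constant function $q:\cR\to\ZZ$, which we call the \emph{flux}.

\subsection{Independence of the completion}

\begin{prop}\label{prop:glue}
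All self-adjoint completions of a collar have the same flux.
\end{prop}

\begin{proof}
Let $H_1,H_2$ be two of them. We glue the inner side of $H_1$ to the outer side of $H_2$. The space $\cC_j=\{\Psi\in\Dom H_j:\Psi|_W\in\cE(W)\}$ is stable under splitting. By (R2) it contains $(H_j-\ii)^{-1}\Phi$ whenever $\Phi|_W$ is smooth, so it is a core.

In $\fh_{1,\rin}\oplus L^2(W)\oplus\fh_{2,\rout}$, let $\cC_3$ consist of the sums $\Psi_1+\Psi_2$ with $\Psi_j\in\cC_j$, $P_c\Psi_1=\Psi_1$ and $P_{c'}\Psi_2=0$, for some $c,c'\in(0,1)$. This space is dense. Put $H_3(\Psi_1+\Psi_2)=H_1\Psi_1+H_2\Psi_2$. On $W$ this operator acts as $\cH$, so it is well defined. It is symmetric by \eqref{eq:green}.

We claim that, if $w\in\Dom H_3^*$ and $w|_W\in\cE(W)$, then $w^\rin\in\cC_1$ and $w^\rout\in\cC_2$. Let $w'$ be equal to $H_3^*w$ on $\fh_{1,\rin}$, to $\cH w^\rin$ on $W$, and to $0$ on $\fh_{1,\rout}$. Split $\Phi\in\cC_1$ in a band that lies on the inner side of the band used for $w$. Then
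\[
\langle H_1\Phi^\rin,w^\rin\rangle=\langle H_3\Phi^\rin,w\rangle=\langle\Phi^\rin,w'\rangle,\qquad
\langle H_1\Phi^\rout,w^\rin\rangle=\langle\Phi^\rout,w'\rangle ,
\]
the second identity by \eqref{eq:green}. Hence $w^\rin\in\Dom H_1^*=\Dom H_1$. The argument for $w^\rout$ is symmetric.

By (R2) and the claim, deficiency vectors of $H_3$ lie in $\cC_3$, so they vanish. The closure, still denoted $H_3$, is therefore self-adjoint. If $\Psi\in\Dom H_3^*$ vanishes on a band around $c$, so does $H_3^*\Psi$. Splitting $\Phi\in\cC_3$ in this band gives
\begin{equation}\label{eq:cut}
\langle H_3\Phi,(1-P_c)\Psi\rangle=\langle H_3\Phi^\rout,\Psi\rangle=\langle\Phi^\rout,H_3^*\Psi\rangle=\langle\Phi,(1-P_c)H_3^*\Psi\rangle .
\end{equation}
So $H_3$ is a completion.

Regard $P$ as a map from the space of $H_1$ to that of $H_3$. By the claim, Lemma~\ref{lem:intertwine} applies with $J'=P(1-Z)$ in both directions. Hence $PU_1P-PU_3P$ is compact, and $q_1=q_3$. The same argument with $1-P$ gives $q_3=q_2$, since $\Ind_{1-P}U=-\Ind_PU$.
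\end{proof}

\subsection{Flux and deficiency indices}

We call a completion $A$ \emph{tame} at $\mu$ if there is no orthonormal sequence $\Phi_n\in\Dom A\cap\Ran P$ with $(A-\mu)\Phi_n\to0$.

\begin{prop}\label{prop:deficiency}
If a completion $A$ has finite deficiency indices $n_\pm$ and is tame at $\mu\in\cR$, then $q(\mu)=n_--n_+$.
\end{prop}

\begin{proof}
Tameness says that $A-\mu$, restricted to $\Dom A\cap\Ran P$, has closed range and finite-dimensional kernel. This property survives finite-dimensional extension. So there is a finite-rank operator $K$ with
\begin{equation}\label{eq:tame}
\|\Phi\|\leq C\|(A^*-\mu)\Phi\|+\|K\Phi\|,\qquad\Phi\in\Dom A^*\cap\Ran P .
\end{equation}

We attach one-way leads to the inner side. Let $p_1$ be $-\ii\,\dd/\dd s$ on $H^1_0((0,\infty);\CC^{n_-})$, and let $p_2$ be the same expression on $H^1_0((-\infty,0);\CC^{n_+})$. Their deficiency indices are $(n_-,0)$ and $(0,n_+)$. Thus $A\oplus p_1\oplus p_2$ has a self-adjoint extension $H$. This is a completion with inner projection $P+P'+P''$, where $P'$ and $P''$ project onto the two leads.

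Let $E=1_I(H)$ with $I=[\mu-\delta,\mu+\delta]$. For $\Psi\in\Ran E$, apply \eqref{eq:tame} to $\Phi=P(1-Z)\Psi$, for which $(A^*-\mu)\Phi=P(H-\mu)\Psi-P(\cH-\mu)Z\Psi$. The terms containing $Z$ or $K$ are compact in $\Psi$. So the essential norms satisfy
\[
\|PE\|_{\rm ess}\leq C\|PE(H-\mu)E\|_{\rm ess}\leq C\delta\|PE\|_{\rm ess}.
\]
For small $\delta$, the operator $PE$ is therefore compact, and $\Ind_PU=0$.

The operator $H$ is also a completion of the one-dimensional collar $1<s<2$ in the first lead, with $s>2$ as its inner side. Another completion of that collar is $-\ii\,\dd/\dd s$ on the line, where all $n_-$ channels move inwards. By Propositions~\ref{prop:count} and~\ref{prop:glue} its flux is $n_-$. Since $1_{0<s<2}E$ is compact by Rellich's theorem, $[U,P']$ is compact and $\Ind_{P'}U=-n_-$. In the same way $\Ind_{P''}U=n_+$. Adding the three indices gives $q(\mu)=n_--n_+$.
\end{proof}

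\section{From flux to spectral flow}\label{sec:flow}

We return to the junction of two edges. We first show that, in a gap, the flux through a large half-circle is carried by its two ends. We then prove the general results of Section~\ref{sec:main}.

\subsection{Decay away from the coast}

By an \emph{interior cone} we mean a set $\{y\geq\epsilon|x|,\ |\bx|\geq c\}$ with $\epsilon>0$ and $c>R$.

\begin{lem}\label{lem:decay}
Let $Y:\cK\to L^2(\Omega_R)$ be bounded, with $\cH Y=Y\Lambda$ as distributions in the interior. Suppose that $\Lambda=\pm\ii$, or that $\Lambda$ is self-adjoint with spectrum in a compact interval $I\subset\cR\setminus\Sigma$. Then, on every interior cone, $|\partial^\alpha Y\xi(\bx)|\leq C_{\alpha,n}|\bx|^{-n}\|\xi\|$ for all $\alpha$ and $n$.
\end{lem}

\begin{proof}
The case $n=0$ follows from translation invariance and (R3). When $\Lambda=\pm\ii$, use (R2) and the closed graph theorem in place of (R3).

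Let $\chi$ be smooth, supported in an interior cone, and homogeneous of degree zero for large $|\bx|$. On $\RR^2$ we have $\cH\chi Y-\chi Y\Lambda=[\cH,\chi]Y$. Integration over a circle around the spectrum of $\Lambda$, whose closed disc avoids $\Sigma$, gives
\[
\chi Y=-\frac1{2\pi\ii}\oint(\cH-z)^{-1}[\cH,\chi]\,Y(\Lambda-z)^{-1}\,\dd z .
\]
The bulk resolvent is a Fourier multiplier whose derivatives grow at most polynomially. It therefore preserves $\bigcup_s\langle\bx\rangle^{-n}H^{-s}$, with a finite loss in $s$. The coefficients of $[\cH,\chi]$ and their derivatives are $O(|\bx|^{-1})$. By induction on $n$, for all $\chi$ at once, $\chi Y$ is bounded into $\langle\bx\rangle^{-n}H^{-s_n}$ for some $s_n$. Interpolating on unit balls with the bounds for $n=0$ proves the lemma.
\end{proof}

In particular, the restriction of $\partial^\alpha Y$ to an interior cone is trace class.

Let $\alpha_\rl+\alpha_\rr=1$ be smooth functions of the polar angle, with $\alpha_\rr=1$ near the positive $x$-axis and $\alpha_\rr=0$ near the negative one. Suppose that $w=Y\xi$ is as in the lemma, and is a weak solution up to the boundary. Split it near a half-circle $|\bx|=c$. Then
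\begin{equation}\label{eq:rightpart}
\alpha_\rr w^\rout\in\Dom H_\rr^\sharp .
\end{equation}
Indeed, this function is smooth and satisfies the right boundary condition on the whole line. Both it and its image under $\cH$ are in $L^2$, by the lemma. So \eqref{eq:green} and essential self-adjointness give \eqref{eq:rightpart}. The same holds on the left.

\begin{lem}\label{lem:exterior}
Suppose that $\phi\in\Dom H^\sharp_\rr$ vanishes on $|\bx|<c'$ for some $c'>R$, and on a conic neighbourhood of the negative $x$-axis. Then $\phi\in\Dom A_R$. The same holds on the left. Moreover, $A_R$ is a completion of every half-annulus in $\Omega_R$.
\end{lem}

\begin{proof}
By von Neumann's decomposition, a vector $\phi\in\Dom A_R^*$ lies in $\Dom A_R$ if
\begin{equation}\label{eq:pairing}
\langle A_R^*\phi,w\rangle=\langle\phi,A_R^*w\rangle\quad\text{for all }w\in\ker(A_R^*\mp\ii).
\end{equation}
Choose $\alpha_\rr=1$ near the support of $\phi$. Multiplication by $\alpha_\rr$ maps $\cD(\Omega_R)$ to test functions of the right edge. Hence $\phi\in\Dom A_R^*$ and $A_R^*\phi=H_\rr^\sharp\phi$. A deficiency vector $w$ is smooth by (R2). Split it inside $|\bx|<c'$. Then $w=\alpha_\rr w^\rout$ near the support of $\phi$, so \eqref{eq:pairing} follows from \eqref{eq:rightpart} and the symmetry of $H^\sharp_\rr$.

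It follows that $w^\rout=\alpha_\rl w^\rout+\alpha_\rr w^\rout$ lies in $\Dom A_R$, for every deficiency vector and every splitting. Now let $\Psi\in\Dom A_R^*$ vanish on a band, and let $\phi$ be its outer part. The computation \eqref{eq:cut} shows that $\phi\in\Dom A_R^*$, and that $A_R^*\phi$ is the outer part of $A_R^*\Psi$. If we split $w$ in that band, we may replace it by $w^\rout\in\Dom A_R$ in \eqref{eq:pairing}, which then holds. So $\phi\in\Dom A_R$.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorems~\ref{thm:sink} and~\ref{thm:stable}]
By Lemma~\ref{lem:exterior}, a junction $H$ is a completion of every half-annulus in $\Omega_R$. All half-annuli have the same flux $q$, as one sees by moving the cut in a junction that extends $A_0$. Propositions~\ref{prop:count} and~\ref{prop:glue} now give \eqref{eq:count} and Theorem~\ref{thm:stable}. Proposition~\ref{prop:deficiency}, with $n_\pm=0$, gives the statement on tameness.

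It remains to compute $q(\mu)$ for $\mu\in\cR\setminus\Sigma$. Take $I\subset\cR\setminus\Sigma$ around $\mu$. Write $1-P=P_\rl+P_\rr$, where $P_\rr$ is the indicator function of $\{|\bx|>c,\ x>0\}$. Regard $J=P_\rr$ as a map from the space of $H$ to that of $H^\sharp_\rr$, and put $J'\Psi=\alpha_\rr\Psi^\rout$.

By \eqref{eq:rightpart}, $J'$ maps $\Ran1_I(H)$ into $\Dom H_\rr^\sharp$. The operators $J'-J$ and $H^\sharp_\rr J'-J'H$ are differential expressions with bounded coefficients, supported in the union of an interior cone and a compact subset of $\Omega_R$. So they are trace class on $\Ran1_I(H)$. In the other direction we use the same formula, with a cutoff of the right edge. It maps $\Ran1_I(H^\sharp_\rr)$ into $\Dom H$, by \eqref{eq:rightpart} and Lemma~\ref{lem:exterior}, and the errors are again trace class.

Lemma~\ref{lem:intertwine} shows that $J$ intertwines $U$ and $U_\rr=\ee^{-2\pi\ii F(H_\rr^\sharp)}$ up to trace class. Also $1_{|\bx|\leq c}(U_\rr-1)$ is compact, by (R3) for the right edge. Therefore
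\[
\Ind_{P_\rr}U=\Ind_{P_\rr}U_\rr=\Ind_{1_{x>0}}U_\rr .
\]
The last expression is the index of a Wiener--Hopf operator with symbol $\ee^{-2\pi\ii F(H_\rr^\sharp(k))}$. This symbol is norm continuous, differs from $1$ by a finite-rank operator, and equals $1$ for large $|k|$. It can thus be approximated uniformly by matrix symbols. By the Gohberg--Krein theorem \cite{BS}, with modes $\ee^{\ii kx}$, the index is the winding number of the determinant. Each eigenvalue that crosses $I$ upwards contributes $-1$, so the index is $-\Sf_\rr(\mu)$.

On the left the half-line is reversed, and $\Ind_{P_\rl}U=\Sf_\rl(\mu)$. Hence $q(\mu)=\Ind_{1-P}U=\Sf_\rl(\mu)-\Sf_\rr(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We verify the hypotheses of Proposition~\ref{prop:deficiency} for $A_0$. Put
\[
\|\psi\|_{\beta,\epsilon}=\sum_{|\alpha|\leq m}\big\||\bx|^{\beta-m+|\alpha|}\partial^\alpha\psi\big\|_{L^2(|\bx|<\epsilon)},\qquad N_\epsilon=\{\epsilon/2<|\bx|<3\epsilon\}.
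\]
We use Kondrat'ev's estimate for elliptic problems at a conical point \cite[Chapters 3 and 4]{NP}. For $z\in\CC$, and for every real $\beta$ outside a discrete set, there are $\epsilon,C>0$ such that
\begin{equation}\label{eq:kondratiev}
\|\psi\|_{\beta,\epsilon}\leq C\big\||\bx|^\beta(\cH-z)\psi\big\|_{L^2(|\bx|<3\epsilon)}+C\|\psi\|_{L^2(N_\epsilon)}
\end{equation}
whenever $\psi$ satisfies the boundary conditions and $\|\psi\|_{\beta,3\epsilon}<\infty$.

First take $0<\beta<m$. The estimate applies to test functions, so by closure $\|\cdot\|_{\beta,\epsilon}$ is bounded by the graph norm of $A_0$. This weighted space embeds compactly in $L^2(|\bx|<\epsilon)$. Hence $A_0$ is tame at every frequency, for a collar inside $|\bx|<\epsilon$.

Next take $\beta>m$, with the corresponding $\epsilon$, and let $w\in\ker(A_0^*-z)$ with $z=\pm\ii$. Rescaled elliptic estimates on dyadic annuli give $\|w\|_{m,3\epsilon}<\infty$. So \eqref{eq:kondratiev} applies, and bounds $w$ on $\epsilon/8<|\bx|<\epsilon$ by $\|w\|_{L^2(N_\epsilon)}$. Split $w$ in the band $\epsilon/6<|\bx|<\epsilon/3$. Then $w^\rout\in\Dom A_0$, and $(A_0-z)w^\rout$ is supported in this band. By symmetry of $A_0$ and elliptic regularity,
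\[
\|w^\rout\|\leq\|(A_0-z)w^\rout\|\leq C\|w\|_{L^2(N_\epsilon)} .
\]
Thus restriction to $N_\epsilon$ is injective on $\ker(A_0^*-z)$, and elliptic regularity gives $\|w\|_{H^1(N_\epsilon)}\leq C\|w\|_{L^2(N_\epsilon)}$. By Rellich's theorem the kernel has finite dimension.

Proposition~\ref{prop:deficiency} and Theorem~\ref{thm:sink} now give the index formula, and with it (a)$\Leftrightarrow$(b). By \eqref{eq:tame}, a self-adjoint extension as in (b) is tame, which gives (c). Finally, (c) implies that $q$ vanishes somewhere. Since $q$ is constant on $\RR$, this gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:damping}]
Let $H$ be the Sz.-Nagy dilation and $\Pi$ the projection onto the original space. On that space, $\Pi\ee^{-\ii tH}=\ee^{-\ii tL}$ for $t\geq0$, and $(L+\ii)(L-\ii)^{-1}$ is the compression of the unitary $(H+\ii)(H-\ii)^{-1}$. For $\phi\in\Dom A_R$, the compression preserves the norm of $(L-\ii)\phi$, so the two operators agree on this vector. This means that $\phi\in\Dom H$ and $H\phi=A_R\phi$. So $H$ is a junction.

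Let $\Psi$ be absorbed and put $\psi(t)=\Pi\Psi(t)$. Since $\Psi(s)-\psi(s)\to0$ as $s\to-\infty$, we have $\psi(t)=\lim_{s\to-\infty}\ee^{-\ii(t-s)L}\psi(s)$. Hence $\psi$ is a trajectory. For the last assertion we may assume, by density, that $\Psi$ has compact spectral support. Then $(H-\ii)\Psi$ is absorbed too. Its trajectory $\tilde\psi(t)$ tends weakly to zero, and the Laplace transform gives $\psi(t)=(L-\ii)^{-1}\tilde\psi(t)$. Compactness yields $(1-1_{\Omega_{R'}})\psi(t)\to0$, and so $\psi(t)\to0$.
\end{proof}

\section{Full structure of the shallow-water junction}\label{sec:sw}

In this section we prove Theorem~\ref{thm:sw}. For $\psi=(\eta,u,v)$ and $\tilde\psi=(\tilde\eta,\tilde u,\tilde v)$, integration by parts gives
\begin{equation}\label{eq:swgreen}
\langle\tilde\psi,\cH\psi\rangle-\langle\cH\tilde\psi,\psi\rangle=\ii\int_{y=0}\Big[\overline{\tilde v}\,(\eta-\nu\partial_yu)+\overline{(\tilde\eta-\nu\partial_y\tilde u)}\,v+\nu\,\overline{\tilde u}\,\partial_yv+\nu\,\overline{\partial_y\tilde v}\,u\Big]\dd x .
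\end{equation}
Each of our boundary conditions is its own annihilator for this form.

\subsection{Regularity}

For $z\neq0$, the equation $\cH\psi=z\psi$ is equivalent to $\eta=-\ii z^{-1}\dv\bu$ together with
\[
L_z\bu+(fS-z)\bu=0,\qquad L_z=\nu S\Delta-z^{-1}\nabla\dv .
\]
The symbol of $L_z$ has determinant $-\nu^2|\mathbf k|^4$, so $L_z$ is properly elliptic. For $\sigma=\pm1$, direct substitution shows that the decaying solutions of $L_z\bu=0$ with tangential momentum $\sigma$ are spanned by
\begin{equation}\label{eq:modes}
(1,\ \ii\sigma)\,\ee^{\ii\sigma x-y},\qquad(2\sigma\nu z-1+y,\ \ii\sigma y)\,\ee^{\ii\sigma x-y}.
\end{equation}
The condition $v=0$ selects the second one. For it, $\partial_xu+a\partial_yv=\ii\sigma(2\sigma\nu z-1+a)\ee^{\ii\sigma x}$ and $\partial_yv\neq0$ at $y=0$. So the Shapiro--Lopatinskii condition holds unless $z=\pm(1-a)/2\nu$. In that case \cite{ADN} gives, for $\bw\in H^2$ on the half-plane with $w_2=0$ at $y=0$,
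\begin{equation}\label{eq:adn}
\|\bw\|_{H^2}\leq C\big(\|L_z\bw\|+\|b\,\partial_xw_1+\partial_yw_2\|_{H^{1/2}(\RR)}+\|\bw\|\big).
\end{equation}
For $a=0$ one requires $\bw=0$ at $y=0$ and omits the boundary term.

\begin{lem}\label{lem:swregular}
The system with parameter $a$ is regular on $\cR_a$.
\end{lem}

\begin{proof}
For (R1), take a scalar cutoff $\zeta$ and put $Z\psi=(\zeta\eta,\ \zeta u,\ \zeta v-b\,y\,(\partial_x\zeta)u)$. For $a=0$ take $Z=\zeta$.

For (R3), write $Y\xi=(\eta[\xi],\bu[\xi])$. Then $\eta[\xi]=-\ii\dv\bu[\Lambda^{-1}\xi]$, and
\begin{equation}\label{eq:operator}
\nu S\Delta\bu[\xi]-\nabla\dv\bu[\Lambda^{-1}\xi]=\bu[\Lambda\xi]-fS\bu[\xi].
\end{equation}
Let $H_{(j,t)}$ be the space on the half-plane with norm $\|\langle D_x\rangle^t\cdot\|_{H^j}$. Say that $(j,t)$ holds if $\xi\mapsto\zeta\bu[\xi]$ is bounded into $H_{(j,t)}$ for every smooth $\zeta$ compactly supported in $O'$. By assumption $(0,0)$ holds.

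The two components of \eqref{eq:operator} express first $\partial_y^2v$, and then $\partial_y^2u$, through terms with at most one $y$-derivative. By \cite[Theorem B.2.3]{Hormander}, $w\in H_{(j,t)}$ if and only if $w\in H_{(j-1,t+1)}$ and $\partial_yw\in H_{(j-1,t)}$. Using this twice, we find that $(j,t)$ implies $(j+1,t-1)$. In particular $(2,-2)$ holds. The traces in \eqref{eq:swgreen} then exist as distributions, and the weak formulation says that they satisfy the boundary conditions.

We now show that $(2,t)$ implies $(2,t+1)$. Decomposing $\cK$ into finitely many spectral subspaces, we may assume that $\delta=\|\Lambda^{-1}-\mu^{-1}\|$ is small for some $\mu\in I$, compared with the constant of \eqref{eq:adn} at $z=\mu$. By \eqref{eq:operator},
\[
L_\mu(\zeta\bu[\xi])=\nabla\dv\big(\zeta\bu[(\Lambda^{-1}-\mu^{-1})\xi]\big)+\text{terms of order at most one}.
\]
The boundary operator applied to $\zeta\bu[\xi]$ gives $b(\partial_x\zeta)u[\xi]$. Let $d_h$ be the difference quotient in $x$. Let $N_h<\infty$ be the norm of the map $\xi\mapsto d_h\langle D_x\rangle^t\zeta\bu[\xi]$ into $H^2$. Then \eqref{eq:adn} and $(2,t)$ give $N_h\leq C\delta N_h+C'$, with $C$ and $C'$ independent of $h$. Since $C\delta<1$, letting $h\to0$ proves $(2,t+1)$.

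So $(j,t)$ holds for all $j$ and $t$. The bounds involve only $O'$, $\zeta$, $I$ and the norm of $\xi\mapsto\bu[\xi]$ into $L^2(O')$. This proves (R3). The same argument with $\cK=\CC$, $\Lambda=\mu=\pm\ii$ and a smooth source term proves (R2).
\end{proof}

\subsection{Reduction to the coast}

Fix $k\in\RR$ and $z\notin\RR$. The characteristic equation is $|\mathbf k|^2+(f-\nu|\mathbf k|^2)^2=z^2$. It has no real root $k_y$, so the decaying solutions $\ee^{\ii kx}\psi(y)$ of $\cH\psi=z\psi$ form a plane. For those with $v(0)=0$, the fibre version of \eqref{eq:swgreen} reads
\[
\im z\,\|\psi\|^2=\nu\operatorname{Re}\big(\overline{u(0)}\,v'(0)\big).
\]
They therefore form a line, parametrized by $u(0)$. On this line define $M_z(k)$ by $v'(0)=-\ii M_z(k)u(0)$. The function $M_z$ is continuous, and
\begin{equation}\label{eq:M}
\im z\,\|\psi\|^2=\nu\im M_z(k)\,|u(0)|^2,\qquad\lim_{k\to\pm\infty}\frac{M_z(k)}k=\frac1{1\mp2\nu z}.
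\end{equation}
The limit follows from \eqref{eq:modes}, because rescaling $y$ by $|k|$ makes the term $(fS-z)\bu$ of size $k^{-2}$. The same perturbation argument applies near a real $\mu\neq0,\pm1/2\nu$. For large $|k|$, it shows that $M_z(k)$ is holomorphic near $z=\mu$, with the same limits. Since $\im M_z$ has the sign of $\im z$, the function $\mu\mapsto M_\mu(k)$ is real and has positive derivative.

Let $w\in\ker(A_0^*-z)$, or let $w$ be a deficiency vector for a single boundary condition. As in Lemma~\ref{lem:swregular}, its velocity lies in $H_{(2,-2)}$, now globally. Since $\bu$ and $\dv\bu$ are in $L^2$, the trace of $v$ is in $H^{-1/2}(\RR)$. This trace is supported at the origin, so it vanishes. Hence $w$ is determined by $g=u|_{y=0}$. By \eqref{eq:M}, $\|w\|$ is equivalent to $\|g\|_{H^{1/2}}$. Conversely, every $g\in H^{1/2}$ gives an $L^2$ solution with $v=0$ on the coast. For this solution,
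\begin{equation}\label{eq:T}
(b\,\partial_xu+\partial_yv)|_{y=0}=-\ii\,T_b(D_x)g,\qquad T_b(k)=M_z(k)-bk .
\end{equation}
Both $|T_b(k)|$ and $|\im T_b(k)|$ are comparable to $\langle k\rangle$.

For a single boundary condition we obtain $g=0$, which proves essential self-adjointness. To describe the fibres, let $H^\sharp(k,\tau)$ be the half-line operator with $v(0)=0$ and $v'(0)=-\ii\tau u(0)$, where $\tau=\infty$ means $u(0)=0$. By \cite[Section 4]{TT}, these operators are self-adjoint, and norm-resolvent continuous on $\RR\times(\RR\cup\{\infty\})$. This holds for every $f$, which enters only through a bounded term. Their essential spectrum lies in $\Sigma$, because cutting the line changes the resolvent by a finite-rank operator. The fibres for the parameter $a$ are $H^\sharp(k,bk)$, or $H^\sharp(k,\infty)$ if $a=0$. So each $a$ defines an edge.

\begin{proof}[Proof of Theorem~\ref{thm:sw}(i)]
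Varying $f$ is a bounded perturbation of a junction, and it leaves $\cR$ unchanged. The unitary $U$ varies in norm, so $q$ does not depend on $f$. Given $\mu\in\cR\setminus\{\pm1/2\nu\}$, we may therefore take $f<-|\mu|$. Then $\Sigma=\{0\}\cup\{|\omega|\geq|f|\}$ does not contain $\mu$, and it is enough to prove $\Sf_a(\mu)-\Sf_0(\mu)=s_a(\mu)$ for $a\neq0$.

Take $\kappa$ large. The path $(k,bk)$, $|k|\leq\kappa$, is homotopic with fixed ends to the following one: raise $\tau$ from $-b\kappa$ to $+\infty$ at $k=-\kappa$; follow $\tau=\infty$; lower $\tau$ to $b\kappa$ at $k=\kappa$. At $k=\pm\kappa$, the level $\mu$ is an eigenvalue only when $\tau=M_\mu(k)$. This eigenvalue is simple and increases with $\tau$. Hence
\[
\Sf_a(\mu)=1_{\{M_\mu(-\kappa)>-b\kappa\}}+\Sf_0(\mu)-1_{\{M_\mu(\kappa)>b\kappa\}} .
\]
By \eqref{eq:M}, the right side equals $\Sf_0(\mu)+s_a(\mu)$.
\end{proof}

\subsection{Extinction in finite time}

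\begin{proof}[Proof of Theorem~\ref{thm:sw}(ii)]
Write $T_\rl,T_\rr$ for the two symbols in \eqref{eq:T}. The space $\ker(A_0^*-z)$ corresponds to those $g\in H^{1/2}$ for which $T_\rr(D_x)g$ is supported in $x\leq0$ and $T_\rl(D_x)g$ is supported in $x\geq0$. Put
\[
h=(k+\ii)^{-1/2}\,T_\rr\,\hat g\in L^2(\RR),\qquad G(k)=\frac{(k+\ii)^{1/2}}{(k-\ii)^{1/2}}\,\frac{T_\rl(k)}{T_\rr(k)} .
\]
By the Paley--Wiener theorem, the two conditions say that $h$ lies in the Hardy space of the upper half-plane, and $Gh$ in that of the lower one. So $\ker(A_0^*-z)$ is isomorphic to the kernel of the Toeplitz operator with symbol $G$.

The symbol is continuous and nowhere zero, and it has nonzero limits at $\pm\infty$. Let $\Theta$ be the increment of its argument along $\RR$. If $\Theta\notin\pi+2\pi\ZZ$, the Toeplitz operator is Fredholm, its index is the integer nearest to $-\Theta/2\pi$, and its kernel or its cokernel is trivial \cite{BS}.

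The first factor of $G$ contributes $-\pi$ to $\Theta$. The numbers $T_\rl$ and $T_\rr$ have the same nonzero imaginary part, so $\arg(T_\rl/T_\rr)$ stays in $(-\pi,\pi)$. Its sign is that of $(b_\rl-b_\rr)k\im z$. By \eqref{eq:M}, both facts remain true at $k=\pm\infty$. Consequently $\Theta\in(-\pi,\pi)$ if $(b_\rl-b_\rr)\im z>0$, and $\Theta\in(-3\pi,-\pi)$ if $(b_\rl-b_\rr)\im z<0$. The kernel has dimension $0$ in the first case and $1$ in the second. This gives $n_\pm$.

Let $b_\rl>b_\rr$. By von Neumann's description of maximal symmetric operators \cite{AG}, $A_0$ is unitarily equivalent to the direct sum of a self-adjoint operator and $-\ii\,\dd/\dd s$ on $H^1_0(-\infty,0)$. So $\ee^{-\ii tA_0^*}$ is a contraction semigroup, which acts on the second summand as translation to the right. It annihilates $L^2(-T,0)$ for $t\geq T$. The adjoint of $A_0^*$ is $A_0$, for which $\cD(\Omega_0)$ is a core. By \cite{Ball}, the orbits of the semigroup are therefore the only weak solutions.
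\end{proof}

The loss cannot be avoided by regularizing the junction.

\begin{prop}\label{prop:limit}
Let $a_\rl,a_\rr\neq0$ and $b_\rl>b_\rr$. Let $\ee^{-\ii tL_n}$ be contraction semigroups on $L^2(\Omega_0)$, possibly unitary. Suppose that for each $\varphi\in\cD(\Omega_0)$ there are $\varphi_n\in\Dom L_n$ with $\varphi_n\to\varphi$ and $L_n\varphi_n\to\cH\varphi$. Then $\ee^{-\ii tL_n}\to\ee^{-\ii tA_0^*}$ weakly for every $t\geq0$.
\end{prop}

\begin{proof}
The contractions $V_n=(L_n+\ii)(L_n-\ii)^{-1}$ satisfy $V_n(\cH-\ii)\varphi\to(\cH+\ii)\varphi$. The vectors $(\cH\pm\ii)\varphi$ have the same norm, so $V_n^*(\cH+\ii)\varphi\to(\cH-\ii)\varphi$. The vectors $(\cH+\ii)\varphi$ are dense because $n_+=0$. Hence $(L_n^*+\ii)^{-1}\to(A_0+\ii)^{-1}$ strongly. By the Trotter--Kato theorem, $\ee^{\ii tL_n^*}\to\ee^{\ii tA_0}$ strongly. Taking adjoints ends the proof.
\end{proof}

\subsection{Focusing at a no-slip wall}

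\begin{proof}[Proof of Theorem~\ref{thm:sw}(iii)]
Let $b$ be the parameter of the side that is not no-slip. For a deficiency vector, $g\in H^{1/2}$ and $T_b(D_x)g\in H^{-1/2}$ are supported in opposite closed half-lines. Their pairing $\int T_b|\hat g|^2\,\dd k$ therefore vanishes. Its imaginary part gives $g=0$. So $A_0$ is self-adjoint.

Next we show that
\begin{equation}\label{eq:H1}
\|\nabla\bu\|\leq C(\|\psi\|+\|A_0\psi\|),\qquad\psi\in\Dom A_0 .
\end{equation}
It is enough to consider test functions. For these, $\|\nabla\bu\|^2=\|\dv\bu\|^2+\|\curl\bu\|^2$, because $v=0$ on the coast. The divergence is controlled by \eqref{eq:sw}. Put $p=\eta+\nu\curl\bu$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The velocity component of $\cH\psi$ is
\[
-\ii\nabla p+\ii\nu\nabla^\perp\dv\bu+fS\bu .
\]
So the graph norm controls both $p$ and $\nabla p$ in $H^{-1}$. By \cite[Theorem B.2.3]{Hormander} it controls $p$ in $L^2$, and hence $\curl\bu$ as well. This proves \eqref{eq:H1}.

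Let $I\subset\cR$ be compact and let $\Psi=(\eta,\bu)\in\cK=\Ran1_I(A_0)$. For $\epsilon\leq1$ put $\bu_\epsilon(\bx)=\bu(\epsilon\bx)$. This function vanishes on one side of the half-annulus $1/2<|\bx|<2$. By Poincar\'e's inequality and \eqref{eq:H1}, its $L^2$ norm there is at most $C\|\Psi\|$, uniformly in $\epsilon$. It satisfies the same boundary conditions as $\bu$, and it satisfies \eqref{eq:operator} with the right side multiplied by $\epsilon^2$. The proof of Lemma~\ref{lem:swregular} therefore bounds $\bu_\epsilon$ and $\nabla\bu_\epsilon$ by $C\|\Psi\|$ on $|\bx|=1$. Since $\eta[\xi]=-\ii\dv\bu[\Lambda^{-1}\xi]$, we obtain
\[
|\Psi(\bx)|\leq C\|\Psi\|/|\bx|,\qquad0<|\bx|\leq1 .
\]
It follows that $X=1_{\epsilon<|\bx|<1}1_I(A_0)$ satisfies $\|X\|_{\rm HS}^2\leq C\log(1/\epsilon)$. The identity \eqref{eq:plancherel} holds for any self-adjoint trace-class operator. Applied to $X^*X$, it bounds the left side of \eqref{eq:sojourn} by $2\pi\|X\|^2_{\rm HS}\operatorname{ess\,sup}_\omega\|\Psi(\omega)\|^2$.
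\end{proof}

\begin{rem}
For $\omega>1/\nu$, the conditions $a=0,1,-1$ have $s_a=0,1,-1$. Up to the overall sign, these are the numbers of ``ghost modes'' that were assigned to the same three conditions in \cite{TDV}, through a scattering phase at infinite frequency. By Theorem~\ref{thm:sink}, each of these numbers can be read off at finite frequency, as the net number of channels absorbed at a junction with a no-slip wall.
\end{rem}

\end{document}
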